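\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\uq}{\mathbf u_q(\mathfrak{sl}_2)}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On quasitriangular Hopf algebras of dimension $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Garc\'\i a proved that a quasitriangular Hopf algebra
of dimension $p^3$ over an algebraically closed field of characteristic zero is
a group algebra, a Frobenius-Lusztig kernel, or a ``strange'' Hopf algebra of a
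restricted kind. We give a short proof of this theorem which also shows that the
third case never occurs. The key step is to compute the trace of the square of
the antipode on a subspace of dimension $p$. Neither the Drinfel'd double nor
any classification in dimension $p^3$ is used.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and the base field $k$ is algebraically closed
of characteristic zero. Hopf algebras of dimension $p$ and $p^2$ are known by the
work of Zhu \cite{Z}, Masuoka \cite{Mk2} and Ng \cite{Ng}. In dimension $p^3$
there are complete lists in the semisimple case \cite{Mk1}, in the pointed case
\cite{AS2}, \cite{CD}, \cite{SvO}, and for $p=3$ \cite{BG}. Two families of this
dimension have long been known to be quasitriangular:
\begin{enumerate}
\item[(a)] The group algebras of the groups of order $p^3$.
\item[(b)] The Frobenius-Lusztig kernels $\uq$, with $q$ a primitive $p$-th root
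of unity \cite[IX.7]{K}. They have generators $a,x,y$, with
\begin{gather*}
axa^{-1}=q^2x,\qquad aya^{-1}=q^{-2}y,\qquad xy-yx=a-a^{-1},\\
a^p=1,\qquad x^p=y^p=0,\qquad \Delta(a)=a\otimes a,\\
\Delta(x)=x\otimes a+1\otimes x,\qquad \Delta(y)=y\otimes1+a^{-1}\otimes y.
\end{gather*}
\end{enumerate}

Call a Hopf algebra $H$ of dimension $p^3$ \emph{strange} if it is simple as a
Hopf algebra, it is not semisimple, and neither $H$ nor $H^*$ is pointed.
Garc\'\i a \cite[Thm.~4.9]{G} proved that a quasitriangular Hopf algebra $(H,R)$
of dimension $p^3$ belongs to (a) or (b), or else
\begin{enumerate}
\item[(c)] $H$ is strange, $G(H)$ and $G(H^*)$ have order $p$ and pair
trivially, the map $f_R:H^{*\cop}\to H$ defined by $R$ is an isomorphism, $H$ and
$H^*$ are minimal quasitriangular, and the antipode has order $4p$.
\end{enumerate}
By further arguments he excluded (c) for ribbon Hopf algebras and for $p=3$
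\cite[Cor.~4.10, Thm.~4.11]{G}. We know of no other proof of his theorem, and of
no work that excludes (c) in general.

\smallbreak
We prove in Theorem \ref{main} that \emph{every quasitriangular Hopf algebra of
dimension $p^3$ belongs to} (a) \emph{or} (b). This contains all three results
just quoted.

\smallbreak
The proof in \cite{G} uses the semisimple and pointed classifications in
dimension $p^3$, Masuoka's determination of the quasitriangular members of the
semisimple list, Natale's theorem in dimension $pq$, a theorem on extensions of
Taft algebras, a criterion for pointedness, and a central extension attached to
the Drinfel'd double. We need none of these. We use only the general facts in
Subsection \ref{conv} and at the start of Section \ref{qt}, which are also part
of the background of \cite{G}.

\smallbreak
The key step is Proposition \ref{key} in Section \ref{general}, which does not
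involve $R$. The idea of using $\Tr\cS^2=0$ on a space of dimension $p$ comes
from Andruskiewitsch and Schneider \cite{AS1} and from an argument of Radford and
Schneider reported in \cite[Prop.~3.3, Rem.~3.4]{G}; see also \cite{Ng}. The use
of the integral as an additional fixed vector comes from \cite[Thm.~3.7]{G}.
There, $H$ is cut down by an idempotent of $k[G(H)]$ to a space of dimension
$p^2$, and the conclusion is $\ord\cS=4p$. We cut it down once more, by an
idempotent of $k[G(H^*)]$. The dimension drops to $p$, and the conclusion becomes
a contradiction.

\smallbreak
In Section \ref{qt} we prove the theorem. The semisimple case follows from a
comparison of $R$ with $R_{21}^{-1}$. In the other case we argue, as in \cite{G},
according to the rank of $R$. The same comparison and Proposition \ref{key} rule
out rank $p^3$, and in rank $p^2$ the relations of $\uq$ are read off from two
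identities between $2\times2$ matrices.

\subsection{Conventions and Preliminaries}\label{conv}
All Hopf algebras are finite-dimensional; see \cite{Mo} for the basic theory. We
write $\cS$ for the antipode and $\Delta(h)=h_{(1)}\otimes h_{(2)}$. For
$\varphi\in H^*$ we put $h\leftharpoonup\varphi=\pr{\varphi}{h_{(1)}}h_{(2)}$ and
$\varphi\rightharpoonup h=h_{(1)}\pr{\varphi}{h_{(2)}}$. If $G$ is a subgroup of
the group $G(H)$ of group-like elements, $e_G$ is the idempotent
$|G|^{-1}\sum_{t\in G}t$.

\smallbreak\noindent
(P1) \emph{Freeness} \cite{NZ}, \cite[3.1.5]{Mo}. If $B$ is a Hopf subalgebra of
$H$ and $M\subseteq H$ is a subspace with $MB\subseteq M$ and
$\Delta(M)\subseteq M\otimes H$, then $M$ is a free right $B$-module. Hence
$\dim B$ divides $\dim H$, and for $B=k[G]$ we have $\dim Me_G=\dim M/|G|$.

\smallbreak\noindent
(P2) \emph{Semisimplicity} \cite{LR1}, \cite{LR2}. The conditions ``$H$ is
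semisimple'', ``$H^*$ is semisimple'', $\cS^2=\id$ and $\Tr\cS^2\ne0$ are
equivalent. If $\dim H$ is odd and $\cS^4=\id$, then $\Tr\cS^2$ is an odd
integer, so $H$ is semisimple.

\smallbreak\noindent
(P3) \emph{Integrals} \cite[Ch.~2]{Mo}, \cite{R1}, \cite{R4}. Choose a left
integral $\Lambda\in H$ and a right integral $\lambda\in H^*$ with
$\pr\lambda\Lambda=1$. The map $H^*\to H$,
$\varphi\mapsto\Lambda\leftharpoonup\varphi$, is bijective, and $\eps(\Lambda)=0$
if $H$ is not semisimple. The modular elements $\alpha\in G(H^*)$ and $g\in G(H)$
are given by $\Lambda h=\pr\alpha h\Lambda$ and
$\varphi\lambda=\pr\varphi g\lambda$. For $h\in H$ and any linear map $F:H\to H$,
\begin{align}
\cS^4(h)&=g(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})g^{-1},\label{S4}\\
\cS^2(\Lambda)&=\pr\alpha g^{-1}\Lambda,\label{S2}\\
\Tr F&=\pr\lambda{\cS(\Lambda_{(2)})F(\Lambda_{(1)})}.\label{trace}
\end{align}
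By \eqref{S4}, $\cS^{4n}=\id$ whenever $g^n=1$ and $\alpha^n=\eps$.

\smallbreak\noindent
(P4) \emph{Central quotients.} Let $Z$ be a group of central group-like elements
of $H$. The quotient Hopf algebra $\overline H=H/H\,k[Z]^+$ is isomorphic to
$He_Z$ as an algebra. So $\dim\overline H=\dim H/|Z|$, and $t\in G(H)$ has image
$1$ exactly when $te_Z=e_Z$, that is, when $t\in Z$. By \cite[Thm.~2.4]{Sch}, $H$
is a crossed product $k[Z]\#_\sigma\overline H$.

\smallbreak\noindent
(P5) \emph{Small dimensions} \cite{Z}, \cite{Mk2}, \cite{Ng}. A semisimple Hopf
algebra of dimension $p^n>1$ has a central group-like element different from $1$.
A Hopf algebra of dimension dividing $p^2$ is either the group algebra of an
abelian group or a Taft algebra. The latter is not semisimple; it has basis
$a^ix^j$, $0\le i,j<p$, with
\begin{equation}\label{taft}
\begin{gathered}
a^p=1,\qquad x^p=0,\qquad ax=\omega xa,\\
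\Delta(a)=a\otimes a,\qquad \Delta(x)=x\otimes a+1\otimes x,
\end{gathered}
\end{equation}
for a primitive $p$-th root of unity $\omega$. It is commutative modulo the
nilpotent ideal $(x)$. Thus every commutator in a Hopf algebra of dimension
dividing $p^2$ is nilpotent.

\section{On Hopf algebras of dimension $p^3$}\label{general}

\subsection{Two elementary lemmas}
The first lemma serves the semisimple case. The second is a variant of
\cite[Lemma 2.6]{AS1}.

\begin{lemma}\label{center}
A non-commutative Hopf algebra $H$ of dimension $p^3$ has at most $p$ central
group-like elements.
\end{lemma}

\begin{proof}
Otherwise they contain a subgroup $Z$ of order $p^2$. By (P4) and (P5),
$H=k[Z]\#_\sigma k[\ZZ/(p)]$. This algebra is generated by the central subalgebra
$k[Z]$ and one more element, so it is commutative.
\end{proof}

\begin{lemma}\label{eigen}
Let $T$ be an endomorphism of a vector space of dimension $p$ such that
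$T^{2p}=\id$ and $\Tr T=0$. Then $T$ has no repeated eigenvalue.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity and let $m_i^\pm$ be the
multiplicity of $\pm\zeta^i$, $0\le i<p$. Since
$\sum_i(m_i^+-m_i^-)\zeta^i=0$, the integer $m_i^+-m_i^-$ does not depend on $i$.
It is not zero, because $\sum_i(m_i^++m_i^-)=p$ is odd. Hence the $p$ terms
$m_i^++m_i^-$ are all positive, and so all equal to $1$.
\end{proof}

\subsection{The modular elements}

\begin{proposition}\label{key}
Let $H$ be a non-semisimple Hopf algebra of dimension $p^3$. Let
$G\subseteq G(H)$ and $\Gamma\subseteq G(H^*)$ be subgroups of the same order,
with $g\in G$ and $\alpha\in\Gamma$. Then $\pr\beta t\neq1$ for some
$\beta\in\Gamma$ and $t\in G$.
\end{proposition}

\begin{proof}
Suppose that the pairing is trivial. Put $n=|G|=|\Gamma|$, $e=e_G\in H$ and
$\eta=e_\Gamma\in H^*$. For $\beta\in\Gamma$, the algebra automorphism
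$h\mapsto h\leftharpoonup\beta$ fixes every element of $G$. Hence the projections
$h\mapsto h\leftharpoonup\eta$ and $h\mapsto he$ commute. Both commute with
$\cS^2$, and so does their product
$$P(h)=(h\leftharpoonup\eta)e=(he)\leftharpoonup\eta.$$
Let $X$ be the image of the projection $P$, and let $T=\cS^2|_X$.

\smallbreak\noindent
\textbf{Claim 1.} $\dim X=p$ and $T^{2p}=\id$.

The space $M=H\leftharpoonup\eta=\Lambda\leftharpoonup(H^*\eta)$ has dimension
$p^3/n$, by (P3) and (P1). It satisfies $MG\subseteq M$, and
$\Delta(M)\subseteq M\otimes H$ because
$\Delta(h\leftharpoonup\eta)=(h_{(1)}\leftharpoonup\eta)\otimes h_{(2)}$. By (P1)
again, $X=Me$ has dimension $p^3/n^2$. Thus $n=1$ or $n=p$. Now $\cS^{4n}=\id$ by
(P3), so (P2) excludes $n=1$.

\smallbreak\noindent
\textbf{Claim 2.} $\Tr T=0$.

We have $\Lambda^2=\eps(\Lambda)\Lambda=0$, so every algebra map $H\to k$
vanishes on $\Lambda$. In particular $\pr\eta\Lambda=0$. By \eqref{trace},
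\begin{align*}
\Tr T=\Tr(\cS^2\circ P)
&=\pr\eta{\Lambda_{(1)}}\,\pr\lambda{\cS(\Lambda_{(3)})\cS^2(\Lambda_{(2)})e}\\
&=\pr\eta{\Lambda_{(1)}}\,\pr\lambda{\cS\bigl(\cS(\Lambda_{(2)})\Lambda_{(3)}\bigr)e}
=\pr\eta\Lambda\pr\lambda e=0.
\end{align*}

\noindent
\textbf{Claim 3.} $T$ fixes two linearly independent vectors.

It fixes $P(1)=e$. It fixes $P(\Lambda)$ by \eqref{S2}, since $\pr\alpha g=1$.
As $\Lambda e=\pr\alpha e\Lambda=\Lambda$, we have
$P(\Lambda)=\Lambda\leftharpoonup\eta$, which is non-zero by (P3). The two
vectors are independent because $\eps(e)=1$ and
$\eps(\Lambda\leftharpoonup\eta)=\pr\eta\Lambda=0$.

\smallbreak
The three claims contradict Lemma \ref{eigen}.
\end{proof}

The next consequence is not needed below. It was proved under additional
hypotheses in \cite[Cor.~3.13, Cor.~3.14]{G}.

\begin{corollary}
Let $H$ be a non-semisimple Hopf algebra of dimension $p^3$ with
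$|G(H)|=|G(H^*)|=p$. Then there is a Hopf algebra projection of $H$ onto
$k[G(H)]$; that is, $H$ is a bosonization of $k[G(H)]$.
\end{corollary}

\begin{proof}
By Proposition \ref{key} the pairing between $G(H^*)$ and $G(H)$ is non-trivial,
hence perfect. So the composite $k[G(H)]\to H\to k[G(H^*)]^*$ is an isomorphism
of Hopf algebras.
\end{proof}

\section{Quasitriangular Hopf algebras of dimension $p^3$}\label{qt}

A \emph{quasitriangular structure} on $H$ is an invertible element
$R=R^{(1)}\otimes R^{(2)}$ of $H\otimes H$ such that
\begin{equation}\label{QT}
\Delta^{\cop}(h)R=R\Delta(h)\qquad\text{for all }h\in H,
\end{equation}
and such that $f_R(\varphi)=\pr\varphi{R^{(1)}}R^{(2)}$ defines a Hopf algebra
map $f_R:H^{*\cop}\to H$. We recall some standard properties from \cite{Dr},
\cite[10.1]{Mo} and \cite[Prop.~2]{R3}.

\smallbreak
We have $R^{-1}=(\cS\otimes\id)(R)$ and $(\cS\otimes\cS)(R)=R$, and
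$R'=R_{21}^{-1}$ is another quasitriangular structure. The Drinfel'd element
$u=\cS(R^{(2)})R^{(1)}$ is invertible, and
\begin{equation}\label{drinfeld}
\cS^2(h)=uhu^{-1}=\cS(u)^{-1}h\,\cS(u)\qquad\text{for all }h\in H.
\end{equation}
Let $L$ and $K$ be the smallest subspaces of $H$ with $R\in L\otimes K$. They are
Hopf subalgebras, and the formula for $f_R$ defines an isomorphism
$f:L^{*\cop}\to K$. In particular, $L=H$ if and only if $f_R$ is bijective.

\smallbreak
If $\beta\in G(H^*)$, then $f_R(\beta)$ and $f_{R'}(\beta)$ are group-like. As
$\beta\otimes\beta$ is an algebra map invariant under the flip,
\begin{equation}\label{inverse}
\pr\beta{f_R(\beta)}=\pr{\beta\otimes\beta}R=\pr\beta{f_{R'}(\beta)}^{-1}.
\end{equation}

We begin with the semisimple case. The statement is due to Masuoka, and is quoted
from his work in \cite{G}; here is a direct proof.

\begin{proposition}\label{ss}
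A semisimple quasitriangular Hopf algebra $(H,R)$ of dimension $p^3$ is a group
algebra.
\end{proposition}

\begin{proof}
Suppose not. Then the semisimple algebra $H^*$ is not commutative, and by
\eqref{QT} neither is $H$. By (P5) and Lemma \ref{center}, the group $Z$ of
central group-like elements of $H$ has order $p$. The quotient $\overline H$ of
(P4) is semisimple of dimension $p^2$, hence commutative. Its $p^2$ characters
make up all of $\Gamma=G(H^*)$, since $|\Gamma|$ is a proper divisor of $p^3$.
Therefore, by (P4),
\begin{equation}\label{perp}
Z=\{t\in G(H):\pr\gamma t=1\text{ for all }\gamma\in\Gamma\}.
\end{equation}

For $\beta\in\Gamma$, applying $\beta\otimes\id$ to \eqref{QT} gives
\begin{equation}\label{inner}
\beta\rightharpoonup h=f_R(\beta)\,(h\leftharpoonup\beta)\,f_R(\beta)^{-1}
\qquad\text{for all }h\in H.
\end{equation}
The same holds for $R'$, so $f_{R'}(\beta)^{-1}f_R(\beta)\in Z$. Evaluating
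$\beta$ on this element and using \eqref{inverse} and \eqref{perp}, we get
$\pr\beta{f_R(\beta)}^2=1$. As $|\Gamma|$ is odd, the bicharacter
$(\beta,\gamma)\mapsto\pr\gamma{f_R(\beta)}$ of $\Gamma$ is alternating. On a
group of order $p^2$, such a bicharacter is trivial or non-degenerate.

If it is trivial, then $f_R(\Gamma)\subseteq Z$ by \eqref{perp}, and
\eqref{inner} says that $\Gamma$ is central in $H^*$. This contradicts Lemma
\ref{center} for $H^*$. If it is non-degenerate, then $f_R(\beta)\notin Z$ for
$\beta\neq\eps$. So $f_R(\Gamma)Z$ consists of $p^3$ group-like elements, and $H$
is a group algebra after all.
\end{proof}

The next three lemmas treat the possibilities for $L$. The first is due to Gelaki
\cite{Ge} (see \cite[Thm.~4.4(b)]{G}), and we include a proof for completeness.

\begin{lemma}\label{low}
Let $(H,R)$ be quasitriangular. If $L$ is semisimple, then $\cS^4=\id$.
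\end{lemma}

\begin{proof}
By (P2), $\cS^2$ is the identity on $L$ and on $K\simeq L^{*\cop}$. So it is the
identity on the Hopf subalgebra $B$ that they generate, and $B$ is semisimple. By
\eqref{drinfeld}, $u$ and $\cS(u)$ are central elements of $B$. Their difference
$$u-\cS(u)=\cS(R^{(2)})R^{(1)}-R^{(1)}\cS(R^{(2)})$$
is a sum of commutators in $B$. On each simple $B$-module it is thus a scalar of
trace zero. Hence $u=\cS(u)$, and \eqref{drinfeld} gives $\cS^2=\cS^{-2}$.
\end{proof}

The equality $\pr\alpha g=1$ in the following proof was obtained in
\cite[Lemma 4.8]{G}, for simple $H$, by means of the Drinfel'd double.

\begin{lemma}\label{full}
Let $(H,R)$ be quasitriangular of dimension $p^3$. If $L=H$, then $H$ is
semisimple.
\end{lemma}

\begin{proof}
The map $f_R$ is bijective, and so is $f_{R'}=\cS\circ f_R^*$, where $f_R^*$ is
the transpose. Thus both are Hopf algebra isomorphisms $H^{*\cop}\to H$. The
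modular element lying in $H^{*\cop}$ is $\alpha$, because $\Lambda$ is a right
integral of $(H^{*\cop})^*=H^{\op}$ and $h\cdot_{\op}\Lambda=\pr\alpha h\Lambda$.
Isomorphisms preserve modular elements, so
$$f_R(\alpha)=g=f_{R'}(\alpha).$$
Hence $\alpha$ and $g$ have the same order, and $\pr\alpha g^2=1$ by
\eqref{inverse}. That order is odd, so $\pr\alpha g=1$. If $H$ were not
semisimple, the cyclic groups generated by $g$ and by $\alpha$ would contradict
Proposition \ref{key}.
\end{proof}

The computation in the last lemma is the familiar one that presents $\uq$ as a
quotient of the double of a Taft algebra \cite[IX.6]{K}. We carry it out inside
$H$.

\begin{lemma}\label{middle}
Let $(H,R)$ be quasitriangular of dimension $p^3$. If $L$ is a Taft algebra, then
$H\simeq\uq$ for some primitive $p$-th root of unity $q$.
\end{lemma}

\begin{proof}
Present $L$ as in \eqref{taft}. Define $\gamma,\xi\in L^*$ by
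$\pr\gamma{a^ix^j}=\omega^{-i}\delta_{j,0}$ and $\pr\xi{a^ix^j}=\delta_{j,1}$.
Then $\rho=\left(\begin{smallmatrix}\eps&\xi\\0&\gamma\end{smallmatrix}\right)$
is the representation of $L$ with
$\rho(a)=\left(\begin{smallmatrix}1&0\\0&\omega^{-1}\end{smallmatrix}\right)$ and
$\rho(x)=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Hence
$\gamma$ is group-like, $\gamma^p=\eps$, and
$\Delta(\xi)=\eps\otimes\xi+\xi\otimes\gamma$. The comultiplication of $L$
preserves the degree in $x$. This gives $\xi^p=0$ and, by evaluation on the
elements $a^ix$, also $\gamma\xi=\omega\xi\gamma$. Therefore $b=f(\gamma)$ is
group-like and, with $y=f(\xi)$,
$$b^p=1,\qquad y^p=0,\qquad by=\omega yb,\qquad
\Delta(y)=y\otimes1+b\otimes y.$$

For $h=a$ and $h=x$, both sides of \eqref{QT} lie in $L\otimes H$. Applying
$\rho\otimes\id$ gives
\begin{align*}
\begin{pmatrix}a&0\\0&\omega^{-1}a\end{pmatrix}
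\begin{pmatrix}1&y\\0&b\end{pmatrix}
&=\begin{pmatrix}1&y\\0&b\end{pmatrix}
\begin{pmatrix}a&0\\0&\omega^{-1}a\end{pmatrix},\\
\begin{pmatrix}x&1\\0&\omega^{-1}x\end{pmatrix}
\begin{pmatrix}1&y\\0&b\end{pmatrix}
&=\begin{pmatrix}1&y\\0&b\end{pmatrix}
\begin{pmatrix}x&a\\0&x\end{pmatrix}.
\end{align*}
Comparing the second columns, we find
$$ay=\omega^{-1}ya,\qquad ab=ba,\qquad xy-yx=a-b,\qquad bx=\omega^{-1}xb.$$

Thus $ab$ is central in the Hopf subalgebra $B$ generated by $a,b,x,y$. Let $Z$
be the group generated by $ab$, and form $\overline B$ as in (P4). There
$b=a^{-1}$, so the relations above make $\overline B$ a quotient Hopf algebra of
$\uq$, where $q^p=1$ and $q^2=\omega$.

Since $a$ does not commute with $x$, it is not in $Z$, and its image in
$\overline B$ has order $p$. So the commutator $xy-yx=a-a^{-1}$ is not nilpotent
in $\overline B$. By (P5), $\dim\overline B$ does not divide $p^2$. As it divides
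$\dim H=p^3=\dim\uq$, we conclude that $H=B\simeq\overline B\simeq\uq$.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a quasitriangular Hopf algebra of dimension $p^3$. Then
\begin{enumerate}
\item[$(i)$] $H$ is a group algebra, or
\item[$(ii)$] $H\simeq\uq$ for some primitive $p$-th root of unity $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $H$ is semisimple, apply Proposition \ref{ss}. Otherwise $\cS^4\ne\id$ by
(P2), so $L$ is not semisimple by Lemma \ref{low}. Moreover $L\ne H$ by Lemma
\ref{full}. By (P1) and (P5), $L$ is a Taft algebra, and Lemma \ref{middle} gives
$(ii)$.
\end{proof}

\end{document}
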